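\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\YY{{\mathcal Y}}
\def\zz{{\mathfrak z}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Phantom terms]{Phantom terms from Cayley's identity and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maurischat and Weissauer found that in genus two Sturm's operator produces a phantom term in weight three, and that the continued Poincar\'e series of this weight have a nonholomorphic part coming from weight one.
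We give short proofs of both results.
The first is one integration by parts.
The second follows from the positivity of two differential operators, without the unitary dual of $\Sp_2(\RR)$ and without machine computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $\HH=G/K$ be the Siegel halfspace of $G=\Sp_m(\RR)$, and let $\Gamma$ be an arithmetic subgroup.
The vectors of scalar $K$-type $\kappa$ in $L^2(\Gamma\backslash G)$ are the square integrable functions on $\HH$ which transform like modular forms of weight $\kappa$.
For $\kappa>m$ the holomorphic ones generate holomorphic discrete series representations, and one would like to compute the orthogonal projection onto them from Fourier coefficients.
The natural candidate is Sturm's operator $S$, the integral transform obtained by unfolding the scalar product with a Poincar\'e series.
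\medskip

For $\SL_2$ this operator is the projection, by Sturm~\cite{sturm} for $\kappa>2$ and by Gross and Zagier~\cite{gz} for $\kappa=2$.
In higher genus the same holds for $\kappa>2m$ by Panchishkin (see~\cite{cp}), and for $m=2$, $\kappa=4$ by Maurischat~\cite{holproj}.
Maurischat and Weissauer~\cite{mw} discovered that it fails for $m=2$, $\kappa=3$.
Let $\Delta_\pm$ be the Maass operators which shift the weight by $\pm2$, denoted $\Delta_\pm^{[2]}$ in~\cite{mw}, and put $e_T(Z)=\exp(2\pi i\tr(TZ))$.
In explicit form their main theorem \cite[Theorem~1.1]{mw} reads as follows.\footnote{Numbers refer to the arXiv version of~\cite{mw}. We normalize $S$ as in~\cite{scalar}, which changes the nonzero constant of~\cite{mw} by a power of $4\pi$.}

\begin{thm}\label{thm_sturm}
Let $h=\sum_T a_h(T)e_T$ be a holomorphic modular form of genus two and weight $k\geq1$, and let $S$ be Sturm's operator of weight $\kappa=k+2$.
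If $\kappa\geq4$, then $S(\Delta_+h)=0$. If $\kappa=3$, then
\begin{equation*}
S(\Delta_+h)\:=\:-\sum_{T>0}\det(4\pi T)\,a_h(T)\,e_T\:,
\end{equation*}
which is nonzero for every nonzero cuspform $h$.
\end{thm}

This phantom term is reflected by the Poincar\'e series of weight three,
\begin{equation*}
p_T(Z,s)\:=\:\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{\det(\im\gamma Z)^s\,e_T(\gamma Z)}{\det(cZ+d)^3}\:,\qquad \re s>\tfrac12\:.
\end{equation*}
Parts (a) and (b) of the next theorem are from \cite[Theorems~4.1 and~5.8]{mw}.
Part (c) is a precise form of the assertion made there that both summands occur in general.

\begin{thm}\label{thm_poincare}
Let $T$ be half-integral and positive definite.
\begin{enumerate}
\item[(a)] As a function with values in $L^2$, the series $p_T(\cdot,s)$ extends meromorphically to $\re s>-\frac14$. It is holomorphic at $s=0$.
\item[(b)] Its value at $s=0$ is the smooth function
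\begin{equation*}
p_T\:=\:f_T+\Delta_+h_T\:,
\end{equation*}
where $f_T$ is a holomorphic cuspform of weight three and $h_T$ is a holomorphic modular form of weight one. Moreover $\Delta_-p_T=\frac34h_T$.
\item[(c)] For all holomorphic cuspforms $f$ of weight three and all holomorphic modular forms $h$ of weight one,
\begin{equation*}
\langle f,f_T\rangle\:=\:\frac{a_f(T)}{128\pi^2\det(T)^{3/2}}\:,\qquad
\langle h,h_T\rangle\:=\:-\frac{a_h(T)}{6\det(T)^{1/2}}\:.
\end{equation*}
For suitable $\Gamma$ and $T$, both $f_T$ and $h_T$ are nonzero.
\end{enumerate}
\end{thm}

Theorem~\ref{thm_sturm} is proved in~\cite{mw} by expanding $\Delta_+h$, integrating each term, and finding a cancellation in the sum.
Maurischat's extensions to arbitrary genus~\cite{scalar} and to vector valued forms~\cite{vector} proceed likewise.
We do not expand.
Integration by parts moves the derivative to the test function, where Cayley's identity gives the decisive factor $s(s-\frac12)$ at once.
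This proof (Section~\ref{sec_sturm}) uses only formulas (\ref{eq_gamma}), (\ref{eq_cayley}) and (\ref{eq_plus}) below.

The proof of Theorem~\ref{thm_poincare} in~\cite{mw} works with Poincar\'e series in two complex variables, with two recursions verified by computer algebra, and with the classification of the unitary dual of $\Sp_2(\RR)$ together with an analysis of $K$-types.
We use one variable and one recursion, which is checked by hand.
The classification is replaced by the remark that $\bar\partial^*\bar\partial$ and $\Delta_+\Delta_-$ are nonnegative, not only in weight three but also in weight one (Lemma~\ref{lem_discrete}).
Like~\cite{mw}, we take the general spectral decomposition of $L^2(\Gamma\backslash G)$ as known.
No result of \cite{holproj}, \cite{scalar} or~\cite{mw} is used.

The auxiliary two-variable series $P_T(g,u,v)$ of \cite[Theorem~4.1]{mw} is treated here only on the line $v=2u+1$, along which the critical value is defined.
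There it is $p_T(\cdot,s)$ with $u=2s+1$, and the range $\re u>\frac12$ of that theorem is our range $\re s>-\frac14$.\footnote{In \cite[Corollary~5.7]{mw} this range is transcribed as $\re s>-\frac12$. We do not claim the larger halfplane.}
\medskip

Several of the ideas are old.
Continuing Poincar\'e series by a resolvent goes back to Selberg~\cite{selberg}.
The operator $D(u)$ below is Maurischat's $D_+(u)$ from~\cite{holproj}, and the recursion (\ref{eq_recursion}) appears in~\cite{mw} as a special case of a longer one.
Integration by parts with Cayley's identity is a classical device on the cone of positive matrices (see~\cite{maass}).
Nonnegative invariant operators and the inequalities they impose on infinitesimal characters were studied by Shimura~\cite{shimura} and by Sahi and Zhang~\cite{sz}.
Weissauer~\cite{weissauer} combined Maass operators with spectral theory in the Hecke summation of Eisenstein series.

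\section{Notation and differential operators}
From now on $G=\Sp_2(\RR)$. We write $Z=X+iY\in\HH$, where $Y$ lies in the cone $\YY$ of positive definite matrices.
The group $\Gamma$ has finite index in $\Sp_2(\ZZ)$ and contains the group $\Gamma_\infty$ generated by $-E_4$ and the integral translations.
The spaces of holomorphic modular forms and cuspforms of weight $k\in\ZZ$ are $[\Gamma,k]$ and $[\Gamma,k]_0$.
Let $L^2_k$ be the Hilbert space of functions of weight $k$ for $\Gamma$ with
\begin{equation*}
\langle F_1,F_2\rangle\:=\:\int_{\Gamma\backslash\HH}F_1\overline{F_2}\,\det(Y)^{k-3}\,dX\,dY\:.
\end{equation*}
We identify a function $F$ of weight $k$ with its lift $\det(ci+d)^{-k}F(gi)$ to $G$, so that $L^2_k\subset L^2(\Gamma\backslash G)$.
The Harish-Chandra isomorphism identifies the center $\zz$ of the enveloping algebra with the symmetric polynomials in
\begin{equation*}
x_1=\Lambda_1^2\:,\qquad x_2=\Lambda_2^2\:.
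\end{equation*}
Here $\Lambda=(\Lambda_1,\Lambda_2)$ is the infinitesimal character, which is $(2,1)$ for the trivial representation.

For half-integral $T>0$ we abbreviate
\begin{equation*}
\tau=4\pi\tr(TY)\:,\qquad \varphi_s=\det(Y)^se_T\:.
\end{equation*}
With $\Gamma_2(s)=\sqrt\pi\,\Gamma(s)\Gamma(s-\frac12)$, Siegel's integral (see~\cite{maass}) is
\begin{equation}\label{eq_gamma}
\int_\YY\det(Y)^{s-\frac32}e^{-\tau}\,dY\:=\:\Gamma_2(s)\det(4\pi T)^{-s}\:,\qquad\re s>\tfrac12\:.
\end{equation}
Let $\partial_Z$ be the matrix with entries $\frac12(1+\delta_{ij})\partial/\partial Z_{ij}$, and define $\bar\partial_Z$ and $\partial_Y$ in the same way.
Thus $\det(\partial_Y)=\partial_{Y_{11}}\partial_{Y_{22}}-\frac14\partial_{Y_{12}}^2$.
Differentiating $\psi_{a,b}=Y_{11}^{a-b}\det(Y)^b$ gives
\begin{equation}\label{eq_cayley}
\det(\partial_Y)\,\psi_{a,b}\:=\:(a+\tfrac12)\,b\,\psi_{a-1,b-1}\:.
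\end{equation}
For $a=b$ this is Cayley's identity.

On functions of weight $k$ we use the operators
\begin{align*}
\Delta_+F&\:=\:-4\det(Y)^{\frac12-k}\det(\partial_Z)\bigl(\det(Y)^{k-\frac12}F\bigr)\:,\\
\Delta_-F&\:=\:-4\det(Y)^{\frac52}\det(\bar\partial_Z)\bigl(\det(Y)^{-\frac12}F\bigr)\:,\\
\square F&\:=\:-4\det(Y)^{3-k}\tr\Bigl(\partial_Z\bigl(\det(Y)^{k-3}\,Y(\bar\partial_ZF)Y\bigr)\Bigr)\:.
\end{align*}
The first two are Maass' operators, and $\square$ is the Laplacian $\bar\partial^*\bar\partial$ of the invariant metric.
They commute with the action of $G$ and have values of weight $k+2$, $k-2$ and $k$, respectively (see \cite{maass},~\cite{shimura}).
So on $G$ they are given by elements of the enveloping algebra, and they preserve infinitesimal characters.
By (\ref{eq_cayley}), $\Delta_-$ annihilates holomorphic functions.
Integration by parts gives
\begin{equation}\label{eq_adjoint}
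\langle\Delta_+F_1,F_2\rangle=\langle F_1,\Delta_-F_2\rangle\:,\qquad
\langle\square F,F\rangle=4\,\bigl\|Y^{\frac12}(\bar\partial_ZF)Y^{\frac12}\bigr\|^2\:.
\end{equation}
This is valid for smooth vectors of $L^2(\Gamma\backslash G)$, because the Lie algebra acts skew-symmetrically on them.
Every $F\in L^2_k$ with an infinitesimal character is such a vector, since $F=F*\alpha$ for some $\alpha\in C_c^\infty(G)$ by \cite[Theorem~1]{hc}.
This includes all holomorphic $F\in L^2_k$.

The function $e_T$ is holomorphic, while $e^\tau e_T=\exp(2\pi i\tr(T\bar Z))$ is antiholomorphic.
On functions $g=g(Y)$ we have $\bar\partial_Z=-\partial_Z=\frac i2\partial_Y$. Therefore
\begin{align}
\Delta_+(g\,e_T)&\:=\:e^\tau e_T\det(Y)^{\frac12-k}\det(\partial_Y)\bigl(\det(Y)^{k-\frac12}e^{-\tau}g\bigr)\:,\label{eq_plus}\\
\Delta_-(g\,e_T)&\:=\:e_T\det(Y)^{\frac52}\det(\partial_Y)\bigl(\det(Y)^{-\frac12}g\bigr)\:.\label{eq_minus}
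\end{align}
From $Y(\bar\partial_Z\varphi_s)Y=\frac i2sY\varphi_s$ and Euler's relation for homogeneous functions we get
\begin{equation}\label{eq_box}
\square\varphi_s\:=\:s\,(\tau-2s-2k+3)\,\varphi_s\:.
\end{equation}
These three formulas also hold for $T=0$.

The following formulas for two of Shimura's operators are known (see~\cite{sz}). We include a proof.

\begin{lem}\label{lem_eigenvalues}
In weight $k$ the operators $\square$ and $\Delta_+\Delta_-$ act as elements of $\zz$:
\begin{align*}
4\,\square&\:=\:(k-1)^2+(k-2)^2-x_1-x_2\:,\\
16\,\Delta_+\Delta_-&\:=\:\bigl(x_1-(k-1)^2\bigr)\bigl(x_2-(k-1)^2\bigr)\:.
\end{align*}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem_eigenvalues}]
The lift of $\psi_{a,b}$ is the principal series vector with infinitesimal character $\Lambda=(2a+k-1,\,2b+k-2)$.
The principal symbol of an invariant differential operator in weight $k$ is a $K$-invariant polynomial on the tangent space $\mathfrak p$.
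If the operator annihilates all $\psi_{a,b}$, this polynomial vanishes on a Cartan subspace, hence on $\mathfrak p$, and the operator is zero.
So it suffices to test on $\psi_{a,b}$. By (\ref{eq_cayley}), (\ref{eq_plus}) and (\ref{eq_minus}),
\begin{equation*}
\Delta_+\Delta_-\psi_{a,b}\:=\:a(a+k-1)\,(b-\tfrac12)(b+k-\tfrac32)\,\psi_{a,b}\:,
\end{equation*}
which is the second formula.
The invariant polynomials of degree at most two on $\mathfrak p$ are spanned by $1$ and the Killing form, so $\square$ is a linear combination of $1$ and $x_1+x_2$.
The coefficients are read off from (\ref{eq_box}) with $T=0$.
\end{proof}

\section{On the spectrum in weight three}
We use two general facts on $L^2(\Gamma\backslash G)$.
\begin{enumerate}
\item[(S1)] It is the orthogonal sum of a discrete part, which is a Hilbert sum of irreducible representations, and a continuous part.
The latter is a direct integral of representations unitarily induced from irreducible unitary representations of Levi factors of proper parabolic subgroups (Langlands~\cite{langlands}).
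\item[(S2)] On a fixed $K$-type of the discrete part, the eigenvalues of the Casimir operator have finite multiplicity and no finite accumulation point (Borel and Garland~\cite{bg}; see also~\cite{mueller}).
\end{enumerate}
If $z\in\zz$, and if $F$ and the distribution $zF$ both lie in $L^2_3$, then the spectral components of $zF$ are those of $F$ multiplied by $z(\Lambda)$.
This is clear for smooth vectors, and follows in general by convolution with an approximate identity.

\begin{prop}\label{prop_multiplier}
Multiplication of the spectral components by
\begin{equation*}
m(u,\Lambda)\:=\:\frac{(u-1)(u-2)}{(u^2-x_1)(u^2-x_2)}
\end{equation*}
defines a meromorphic family $M(u)$ of bounded operators on $L^2_3$ for $\re u>\frac12$.
It has no pole on the real halfline $u\geq1$. Every $F$ in the image of $M(1)$ has the form
\begin{equation*}
F=f+\Delta_+h\qquad\text{with}\quad f\in[\Gamma,3]_0\:,\quad h\in[\Gamma,1]\:,\quad\Delta_-F=\tfrac34h\:.
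\end{equation*}
\end{prop}

The proof rests on the next two lemmas, in which we interchange $x_1$ and $x_2$ if necessary.

\begin{lem}\label{lem_discrete}
Let $0\neq F\in L^2_3$ have an infinitesimal character. Then one of the following holds.
\begin{enumerate}
\item[(a)] $x_1=4$ and $x_2\leq1$. If $x_2=1$, then $F$ is holomorphic.
\item[(b)] $x_1x_2\geq0$ and $x_1+x_2\leq1$. If $x_1+x_2=1$, then $\Delta_-F$ is holomorphic.
\end{enumerate}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem_discrete}]
By (\ref{eq_adjoint}), the eigenvalues of $\square$ and of $\Delta_+\Delta_-$ on $L^2_k$ are real and nonnegative, and the kernel of $\square$ consists of holomorphic functions.
If $\Delta_-F=0$, apply Lemma~\ref{lem_eigenvalues} with $k=3$ to $F$.
We get $(x_1-4)(x_2-4)=0$ and $4\square=5-x_1-x_2\geq0$, which is (a).
If $\Delta_-F\neq0$, apply it with $k=1$ to $\Delta_-F$.
We get $x_1x_2\geq0$ and $4\square=1-x_1-x_2\geq0$, which is (b).
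\end{proof}

\begin{lem}\label{lem_continuous}
On the continuous part of $L^2_3$, either $|\re\Lambda_j|\leq\frac12$ for $j=1,2$, or $x_1=4$ and $x_2\leq0$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem_continuous}]
For the Borel subgroup $\Lambda$ is purely imaginary.
For the Siegel parabolic $\Lambda=(it+\frac\mu2,\,it-\frac\mu2)$, and for the Klingen parabolic $\Lambda=(\mu,it)$.
Here $t$ is real and $\mu$ is the infinitesimal character of an irreducible unitary representation of $\SL_2(\RR)$, with $\mu=\pm1$ for the trivial one.
By Frobenius reciprocity this representation contains the restriction of $\det^{\pm3}$ to $\SO(2)$, which has weight $0$ in the Siegel case and weight $\pm3$ in the Klingen case.
Bargmann's list~\cite{bargmann} gives $\mu\in i\RR\cup[-1,1]$ in the first case and $\mu\in i\RR\cup\{\pm2\}$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_multiplier}]
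For $x_1=4$ the factor $u-2$ cancels:
\begin{equation}\label{eq_cancel}
m(u,\Lambda)\:=\:\frac{u-1}{(u+2)(u^2-x_2)}\:.
\end{equation}

{\it Step 1. Meromorphy.}
Let $u$ vary in a compact subset of $\re u>\frac12$. Then $u^2$ is bounded and keeps a positive distance from $(-\infty,0]$.
On the continuous part $m$ is holomorphic in $u$ and uniformly bounded. Indeed, by Lemma~\ref{lem_continuous}, either $|u^2-x_j|\geq(\re u-\frac12)^2$ for both $j$, or (\ref{eq_cancel}) holds with $x_2\leq0$.

In the discrete part choose an orthonormal basis of eigenfunctions of $\zz$.
By (S2) and Lemma~\ref{lem_discrete}, for any $R>0$ all but finitely many of them have $x_1+x_2<-2R$.
For these, case (a) gives (\ref{eq_cancel}) with $x_2\leq0$.
In case (b) the numbers $x_1,x_2$ have real sum and nonnegative product, so they both lie in $(-\infty,0]$ or are complex conjugate with real part less than $-R$.
Taking $R$ large, we see that $m$ is holomorphic and uniformly bounded outside a space of finite dimension. On that space it is rational in $u$.
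Hence $M(u)$ is meromorphic, and its poles are those of the functions $m(u,\Lambda)$ for discrete $\Lambda$.

{\it Step 2. The halfline $u\geq1$.}
In case (a) the denominator of (\ref{eq_cancel}) vanishes there only if $u=1$ and $(x_1,x_2)=(4,1)$.
In case (b) suppose $x_1=u^2\geq1$. Then $0\leq x_2\leq1-x_1\leq0$, so $u=1$ and $(x_1,x_2)=(1,0)$.
In both cases the zero is simple and cancels against $u-1$.
So $M(u)$ has no pole for $u\geq1$, and $m(1,\Lambda)=0$ on all of the spectrum apart from these two eigenspaces.

{\it Step 3. The two eigenspaces.}
If $f$ has $(x_1,x_2)=(4,1)$, it is holomorphic by Lemma~\ref{lem_discrete}. So $\Delta_-f=0$, and $f\in[\Gamma,3]$ by Koecher's principle.
It is a cuspform, because a nonzero limit for $Y_{22}\to\infty$ at some cusp would make $\|f\|^2=\int|f|^2\,dX\,dY$ infinite.
If $F$ has $(x_1,x_2)=(1,0)$, then $h=\frac43\Delta_-F$ is holomorphic by Lemma~\ref{lem_discrete}, so $h\in[\Gamma,1]$.
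By Lemma~\ref{lem_eigenvalues},
\begin{equation*}
\Delta_+h\:=\:\frac43\cdot\frac{(1-4)(0-4)}{16}\,F\:=\:F\:.\qedhere
\end{equation*}
\end{proof}

\section{Continuation of the Poincar\'e series}\label{sec_continuation}
Write $p_T(s)=p_T(\cdot,s)$. This is the sum of the translates of $\varphi_s$ in weight three. Put $u=2s+1$.

\begin{proof}[Proof of Theorem~\ref{thm_poincare} (a) and (b)]
{\it Step 1. Convergence.}
Let $a=\re s+\frac32$. The series $\det(Y)^{3/2}p_T(s)$ is majorized by
\begin{equation}\label{eq_majorant}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\det(\im\gamma Z)^a\exp\bigl(-2\pi\tr(T\im\gamma Z)\bigr)\:.
\end{equation}
By unfolding and (\ref{eq_gamma}), this is integrable over $\Gamma\backslash\HH$ for $\re s>\frac12$.
So there $p_T(s)$ is holomorphic with values in $L^1(\Gamma\backslash G)$, a space which contains $L^2(\Gamma\backslash G)$.

A standard crude count shows that (\ref{eq_majorant}) is bounded for $\re s>15$.
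For $g\in G$ with $gi=X+iY$ we have
\begin{equation*}
\|g\|^2\::=\:\tr(g'g)\:=\:\tr(Y+Y^{-1}+XY^{-1}X)\:.
\end{equation*}
If $X$ is bounded, then $\det(Y)\|g\|^2$ is bounded by a polynomial in $\tr(Y)$.
So if we choose the representatives $\gamma$ such that $\re\gamma Z$ lies in the unit cube, the terms of (\ref{eq_majorant}) are $O(\|\gamma g\|^{-2a})$.
Symplectic matrices satisfy $\|g^{-1}\|=\|g\|$.
Hence $\|\gamma g\|\leq R$ and $\|\gamma_0g\|\leq R$ imply that the integral matrix $\gamma\gamma_0^{-1}$ has norm at most $R^2$.
Thus $O(R^{32})$ elements $\gamma$ have $\|\gamma g\|\leq R$, uniformly in $g$.
So (\ref{eq_majorant}) is bounded on $\HH$, locally uniformly in $a>16$, and $p_T(s)$ is holomorphic with values in $L^2_3$ for $\re s>15$.

{\it Step 2. The recursion.}
By (\ref{eq_cayley}) and (\ref{eq_minus}) we have $\Delta_-\varphi_s=s(s-\frac12)\varphi_{s+1}$.
The product rule gives
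\begin{equation*}
\det(\partial_Y)\bigl(\det(Y)^be^{-\tau}\bigr)\:=\:\bigl(b(b+\tfrac12-\tau)+\det(4\pi TY)\bigr)\det(Y)^{b-1}e^{-\tau}\:.
\end{equation*}
So (\ref{eq_plus}) with $k=1$, $b=s+\frac32$, and (\ref{eq_box}) with $k=3$ yield
\begin{align*}
\Delta_+\Delta_-\varphi_s&\:=\:s(s-\tfrac12)\Bigl((s+\tfrac32)(s+2-\tau)\varphi_s+\det(4\pi T)\varphi_{s+1}\Bigr)\:,\\
\bigl(\square+s(s+1)\bigr)\varphi_s&\:=\:-s\,(s+2-\tau)\varphi_s\:.
\end{align*}
The terms containing $\tau$ cancel in the combination
\begin{equation*}
D(u)\:=\:16\,\Delta_+\Delta_-+(u^2-4)(4\,\square+u^2-1)\:.
\end{equation*}
Summing over $\Gamma_\infty\backslash\Gamma$ we obtain, as distributions and for $\re s>\frac12$,
\begin{equation}\label{eq_recursion}
D(u)\,p_T(s)\:=\:c\,(u-1)(u-2)\,p_T(s+1)\:,\qquad c=4\det(4\pi T)\:.
\end{equation}

{\it Step 3. Continuation.}
By Lemma~\ref{lem_eigenvalues} we have $D(u)=(u^2-x_1)(u^2-x_2)$ in weight three.
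By Lemmas~\ref{lem_discrete} and~\ref{lem_continuous} this has no zero on the spectrum for real $u>2$.
So for real $s>15$ equation (\ref{eq_recursion}) says $p_T(s)=cM(u)p_T(s+1)$, and therefore
\begin{equation*}
p_T(s)\:=\:c^{16}\,M(u)M(u+2)\cdots M(u+30)\,p_T(s+16)\:.
\end{equation*}
By Step~1 and Proposition~\ref{prop_multiplier}, the right side is meromorphic with values in $L^2_3$ for $\re s>-\frac14$, and holomorphic at $s=0$.
By the identity theorem in $L^1$ it agrees with the series on all of $\re s>\frac12$. This proves (a).
Its value at $s=0$ lies in the image of $M(1)$, so Proposition~\ref{prop_multiplier} gives (b).
\end{proof}

\section{Phantom terms}
\subsection{Sturm's operator}\label{sec_sturm}
For $F=\sum_TA(T,Y)\exp(2\pi i\tr(TX))$ of weight $\kappa$ and for $T>0$ put
\begin{equation*}
I_T(F,s)\:=\:\int_\YY A(T,Y)\,e^{-\tau/2}\det(Y)^{\kappa-3+s}\,dY\:.
\end{equation*}
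Sturm's operator is the formal series
\begin{equation*}
S(F)\:=\:\sum_{T>0}\frac{\det(4\pi T)^{\kappa-\frac32}}{\Gamma_2(\kappa-\frac32)}\Bigl(\lim_{s\to0^+}I_T(F,s)\Bigr)\,e_T\:.
\end{equation*}
By (\ref{eq_gamma}) it fixes holomorphic cuspforms.
The limit is the one taken in~\cite{mw}. For $F=\Delta_+h$ and $\kappa\geq4$ the integral converges at $s=0$, and the limit is its value.

\begin{proof}[Proof of Theorem~\ref{thm_sturm}]
Let $\re s$ be large. We insert (\ref{eq_plus}), integrate by parts, and apply (\ref{eq_cayley}) and (\ref{eq_gamma}):
\begin{align}
I_T(\Delta_+h,s)
&\:=\:a_h(T)\int_\YY\det(Y)^{s-\frac12}\,\det(\partial_Y)\bigl(\det(Y)^{k-\frac12}e^{-\tau}\bigr)\,dY\nonumber\\
&\:=\:a_h(T)\,s(s-\tfrac12)\int_\YY\det(Y)^{s+k-2}e^{-\tau}\,dY\nonumber\\
&\:=\:a_h(T)\,s(s-\tfrac12)\,\Gamma_2(s+k-\tfrac12)\det(4\pi T)^{\frac12-k-s}\:.\label{eq_sturm}
\end{align}
The integrands and the boundary terms are polynomials in $Y$ times $\det(Y)^{s+k-2}e^{-\tau}$.
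So the boundary terms vanish for large $\re s$, and the integrals are holomorphic for $\re s>1-k$. Hence (\ref{eq_sturm}) holds on this halfplane.

For $k\geq2$ the factor $\Gamma_2(s+k-\frac12)$ is finite at $s=0$, so (\ref{eq_sturm}) vanishes there.
For $k=1$ it equals $\sqrt\pi\,\Gamma(s+\frac12)\Gamma(s)$, which has a simple pole with residue $\pi$. Thus
\begin{equation}\label{eq_limit}
\lim_{s\to0^+}I_T(\Delta_+h,s)\:=\:-\frac\pi2\det(4\pi T)^{-\frac12}\,a_h(T)\:.
\end{equation}
As $\Gamma_2(\frac32)=\frac\pi2$, the theorem follows.
\end{proof}

\begin{remark}
In genus $m$ the same three lines give
\begin{equation*}
(-1)^ma_h(T)\,\Gamma_m(w)\det(4\pi T)^{-w}\prod_{j=0}^{m-1}\Bigl(s-\frac j2\Bigr)\:,\qquad w=s+k-\frac{m-1}2\:,
\end{equation*}
in place of (\ref{eq_sturm}). This is the formula from which the phantom term in weight $m+1$ is obtained in~\cite{scalar}.
\end{remark}

\subsection{The two summands of $p_T$}
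It remains to compute the scalar products with $f_T$ and $h_T$.

\begin{proof}[Proof of Theorem~\ref{thm_poincare} (c)]
Every $h\in[\Gamma,1]$ lies in $L^2_1$.
Indeed, its translates under $\Sp_2(\ZZ)$ are bounded on Siegel's fundamental domain, over which
\begin{equation*}
\int\det(Y)^{-2}\,dX\,dY\:\ll\:\int_{\sqrt3/2\leq y_1\leq y_2}\frac{y_1\,dy_1\,dy_2}{(y_1y_2)^2}\:<\:\infty\:.
\end{equation*}
So $h$ is a smooth vector and $\Delta_+h\in L^2_3$.
For smooth $F\in L^2_3$ and $\re s>15$, unfolding gives $\langle F,p_T(\bar s)\rangle=I_T(F,s)$, since (\ref{eq_majorant}) is bounded.
For $F=f$ and $F=\Delta_+h$ we continue both sides to $s=0$. By (\ref{eq_gamma}) and (\ref{eq_limit}),
\begin{equation*}
\langle f,p_T\rangle=\frac\pi2\det(4\pi T)^{-\frac32}a_f(T)\:,\qquad
\langle\Delta_+h,p_T\rangle=-\frac\pi2\det(4\pi T)^{-\frac12}a_h(T)\:.
\end{equation*}
By (\ref{eq_adjoint}), part (b) and $\Delta_-f=0$, the left sides are $\langle f,f_T\rangle$ and $\frac34\langle h,h_T\rangle$.
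This proves the two formulas.

For an example, let $A$ run through the integral $(2,2)$-matrices and put
\begin{equation*}
\theta_1=\sum_Ae_{A'A}\:,\qquad\theta_2=\sum_{A\equiv E_2\bmod3}\det(A)\,e_{A'A}\:.
\end{equation*}
By the transformation theory of theta series with harmonic coefficients (see \cite[Chapter~II]{mumford}), $\theta_1$ is a modular form of weight one and $\theta_2$ is a cuspform of weight two for some congruence subgroup.
Both are invariant under $\Gamma_\infty$, so let $\Gamma$ be generated by this subgroup and $\Gamma_\infty$.
For $T=E_2$ the forms $h=\theta_1$ and $f=\theta_1\theta_2$ have $a_h(T)=8$ and $a_f(T)=1$. Hence $f_T\neq0$ and $h_T\neq0$.
\end{proof}

\end{document}
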